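\documentclass[11pt]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RP}{\mathbb{R}P}

\begin{document}

\title{Regluing a slit and the normalized first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof that adding a cylinder or a cross cap to a closed Riemannian surface allows one to raise the product of the first eigenvalue and the area. The new surface is obtained by regluing the two sides of a short slit and deforming the metric by an explicit formula. One estimate covers both operations, and it uses only Green's formula and the basic properties of Sobolev spaces.
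\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(\Sigma,g)$ be a closed, connected Riemannian surface, and let
$$
0=\lambda_0(\Sigma,g)<\lambda_1(\Sigma,g)\leq\lambda_2(\Sigma,g)\leq\dots
$$
be the eigenvalues of its Laplacian. We are interested in the way in which
$$
\Lambda_1(\Sigma)=\sup_g\,\lambda_1(\Sigma,g)\area(\Sigma,g),
$$
the supremum being over smooth metrics, depends on the topology. Hersch \cite{hersch} showed that on the sphere it equals $8\pi$ and is attained by the round metric. It is finite for every surface \cite{yy,ly,karpukhin}, and by a theorem of Colbois and El Soufi \cite{ces} it does not decrease when a handle is added. The work of Petrides \cite{petrides1} and of Matthiesen and Siffert \cite{ms21} reduced the existence of maximizing metrics to the corresponding strict inequalities. These come from the following theorem, of which we give a new proof.

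\begin{theorem}\label{thm_main}
Let $g$ be a metric on a closed surface $\Sigma$ that is smooth apart from finitely many conical singularities, and let $\Sigma'$ be the result of attaching a cylinder or a cross cap to $\Sigma$. Then $\Sigma'$ carries a smooth metric $g'$ with
$$
\lambda_1(\Sigma',g')\area(\Sigma',g')>\lambda_1(\Sigma,g)\area(\Sigma,g).
$$
\end{theorem}

All cone angles are allowed, see Section~\ref{sec_setting}. An induction on the topology then gives the existence theorem.

\begin{theorem}\label{thm_max}
For every closed surface $\Sigma$, the supremum $\Lambda_1(\Sigma)$ is attained by a metric that is smooth apart from finitely many conical singularities.
\end{theorem}

Such maximizers are induced by branched minimal immersions into spheres by first eigenfunctions \cite{nadirashvili,esi}.

Both theorems were stated by Matthiesen and Siffert in \cite{ms19}, where a truncated hyperbolic cusp is attached to $\Sigma$. That argument was later found to have a gap, as reported in \cite{kkms,kps}. Karpukhin, Kusner, McGrath and Stern \cite{kkms} introduced an indirect approach, in which the failure of strict monotonicity produces sphere-valued maps by first eigenfunctions with special properties. Petrides \cite{petrides2} combined it with Ekeland's variational principle and settled the orientable case. Karpukhin, Petrides and Stern \cite{kps} then treated cross caps and simplified the case of handles.

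The proof in \cite{kps} is the simplest previous one known to us. It argues by contradiction and starts from balanced sphere-valued maps of controlled energy, whose existence rests on the min-max theory for harmonic maps of Karpukhin and Stern \cite{ks}. Extension operators adapted to the M\"obius band and to a twisted cylinder, together with a bootstrap, then yield a sphere-valued eigenmap whose differential vanishes at the point of attachment.

Here we write down a competitor and estimate its first eigenvalue from below. No harmonic maps, extension operators or conformal maximizers enter, and no result of the papers above is used for Theorem~\ref{thm_main}. The proof also applies to every higher eigenvalue (Remark~\ref{rem_higher}).

Several ingredients have a history. That the obstruction lies in the \emph{gradient} of the eigenfunctions at one point is the insight of \cite{petrides2,kps}. The role of non-conformal variations in this problem was recognized in \cite{petrides2}, and we split functions into an eigenfunction and a remainder as in \cite{kps}. Our deformation is an explicit counterpart of the first variation arguments in \cite{berger,nadirashvili,esi}. Adding a handle along a slit is a familiar operation on translation surfaces \cite{kz}, and the spectrum of domains with a short slit is studied in \cite{gi,hj}. Our contribution is the estimate for the reglued slit, Proposition~\ref{prop_slit}, and its combination with the deformation.

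\smallskip

\textbf{Outline.}
Section~\ref{sec_surfaces} defines the competitors $\Sigma_{\eps,t}$ and states the eigenvalue bound for them. Section~\ref{sec_slit} estimates the effect of the slit. Section~\ref{sec_lower} computes the effect of the deformation and proves the bound. In Section~\ref{sec_proofs} we smooth the metric and deduce the two theorems.

\section{The surfaces $\Sigma_{\eps,t}$ and main ideas of the proof}\label{sec_surfaces}

\subsection{The setting}\label{sec_setting}

By a \emph{rough metric} on a closed surface we mean $g=fg_0$, where $g_0$ is a smooth metric and $f$ is positive almost everywhere and belongs to $L^q$ for some $q>1$. A metric with conical singularities is rough, since near a cone point $f$ is comparable to $|z|^k$ with $k>-2$. The Dirichlet integral $\int|\nabla u|^2$ depends only on the conformal class. By the Rellich--Kondrachov theorem and H\"older's inequality, $W^{1,2}(\Sigma,g_0)$ embeds compactly into $L^2(dv_g)$. Hence the spectrum is discrete, and $\lambda_1(\Sigma,g)>0$ is the infimum of $\int|\nabla u|^2/\int u^2\,dv_g$ over smooth $u\neq0$ with $\int u\,dv_g=0$.

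To bound $\lambda_1$ from below, one may take the mean with respect to any other finite measure $\mu\neq0$. That is, for $\Lambda>0$,
\begin{equation}\label{eq_minmax}
\int|\nabla u|^2\geq\Lambda\int u^2\,dv_g\ \text{ for all smooth $u$ with }\int u\,d\mu=0
\quad\Longrightarrow\quad\lambda_1(\Sigma,g)\geq\Lambda .
\end{equation}
Indeed, subtracting a constant from a function with $\int u\,dv_g=0$ preserves the Dirichlet integral and does not decrease $\int u^2\,dv_g$.

From now on $(\Sigma,g)$ is as in Theorem~\ref{thm_main}, scaled so that $\area(\Sigma,g)=1$. We write $\lambda=\lambda_1(\Sigma,g)$, we denote by $E$ the corresponding eigenspace, and $\|\cdot\|$ is the norm of $L^2(dv_g)$. Fix a point $p$ near which $g$ is smooth, and conformal coordinates $(x,y)$ centered at $p$. Let $D_r$ be the coordinate disk of radius $r$. After dilating the coordinates and changing $g_0$ conformally, we may assume that on a neighborhood of $\overline{D_2}$
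$$
g_0=dx^2+dy^2,\qquad g=f\,(dx^2+dy^2),\qquad f\text{ smooth and positive}.
$$
There, every $\phi\in E$ is smooth and satisfies
\begin{equation}\label{eq_eigen}
\phi_{xx}+\phi_{yy}=-\lambda f\phi .
\end{equation}

For $0<\eps\leq1$, cut $\Sigma$ open along the slit $S_\eps=[-\eps,\eps]\times\{0\}$. Topologically this removes an open disk. The new boundary circle consists of an upper and a lower side, with points $(x,0^+)$ and $(x,0^-)$. We define $\Sigma_\eps$ by identifying
$$
(x,0^+)\sim(\sigma(x),0^-),
$$
where $\sigma$ is one of the following two maps.

\subsection{Attaching a cylinder}

Let $\sigma$ exchange the two halves of the slit:
$$
\sigma(x)=x+\eps\ \text{ on }(-\eps,0),\qquad\sigma(x)=x-\eps\ \text{ on }(0,\eps).
$$
The identification is extended to the endpoints of each half by continuity. The boundary circle is glued according to the word $aba^{-1}b^{-1}$, so $\Sigma_\eps\cong\Sigma\#T^2$. The two tips of the slit and the two points $(0,0^\pm)$ become a single vertex, with total angle $6\pi$.

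\subsection{Attaching a cross cap}

Let $\sigma(x)=-x$. Now the word is $aa$, so $\Sigma_\eps\cong\Sigma\#\RP^2$. The two tips become a single vertex, with total angle $4\pi$.

\smallskip

The estimates below use only the following facts, which hold in both cases:
\begin{equation}\label{eq_sigma}
\sigma\text{ preserves Lebesgue measure on }(-\eps,\eps),\qquad
\int_{-\eps}^{\eps}|\sigma(x)-x|\,dx=2\eps^2 .
\end{equation}

\subsection{Deforming the metric}\label{sec_deform}

Let $\chi\in C_c^\infty(D_1\setminus\{p\})$ be non-negative with $\int\chi\,dv_g=1$, and put
$$
\rho=f\chi+\frac{\chi_{xx}+\chi_{yy}}{2\lambda}.
$$
For small $t>0$ we define a metric $g_t$ by $g_t=g$ outside $D_2$ and
\begin{equation}\label{eq_gt}
g_t=(f+t\rho)\left(e^{t\chi}dx^2+e^{-t\chi}dy^2\right)\quad\text{in }D_2 .
\end{equation}
Its area element in $D_2$ is $(f+t\rho)\,dxdy$, and $\int\rho\,dxdy=1$.

Let $\eps$ be so small that $S_\eps$ does not meet $\supp\chi$. We write $\Sigma_{\eps,t}$ for the surface $\Sigma_\eps$ with the metric $g_t$. Regluing does not change the area, so
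\begin{equation}\label{eq_area}
\area(\Sigma_{\eps,t})=1+t .
\end{equation}

Let us check that $g_t$ is a rough metric on $\Sigma_\eps$. Near the slit it equals $f(dx^2+dy^2)$ with $f$ bounded. The sides are glued by Euclidean isometries, so $dx^2+dy^2$ descends to a flat metric near the seam, with one cone point of angle $2\pi n$, where $n=3$ or $n=2$. At that point it takes the form $n^2|\zeta|^{2n-2}|d\zeta|^2$ in a suitable complex coordinate $\zeta$. The flat charts and $\zeta$ give $\Sigma_\eps$ a smooth structure in which $g_t$ is, near the seam, a bounded multiple of a smooth metric. Away from the seam there is nothing to check.

\subsection{The main technical result}

\begin{theorem}\label{thm_technical}
For either choice of $\sigma$ there are a function $\chi$ as above and a constant $\tau>0$ such that, for all sufficiently small $\eps$ and $t=\tau\eps^2$,
$$
\lambda_1(\Sigma_{\eps,t})\geq\lambda\left(1-\frac t2\right).
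$$
\end{theorem}

\subsection{Some ideas in the proof of Theorem~\ref{thm_technical}}

At the scale of the slit, an eigenfunction $\phi\in E$ is almost affine. Its $y$-component does not notice the regluing: it is constant along the slit, and because $\sigma$ preserves length, the flux entering one side leaves through the other. Its $x$-component does not match across the seam, and correcting the mismatch takes energy of order $\eps^2\phi_x(p)^2$. The slit therefore raises the energy by this amount, up to errors of order $\eps^4$.

This alone does nothing for eigenfunctions with $\phi_x(p)=0$. However, the deformation \eqref{eq_gt} adds area $t$, while to first order it lowers the Rayleigh quotient of a normalized $\phi\in E$ only by $2t\int\chi\phi_x^2$. If $\chi$ is concentrated near $p$, this loss is close to a multiple of $t\phi_x(p)^2$. For $t$ a small multiple of $\eps^2$ the slit compensates for it, and the gain in area remains.

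\section{Estimates on the slit surface}\label{sec_slit}

All functions will be regarded as elements of the fixed Hilbert space
$$
H=W^{1,2}(\Sigma\setminus S_1,g_0).
$$
Up to a null set, $\Sigma$ is the union of three Lipschitz domains: the upper and lower halves $D_2^\pm$ of $D_2$, and the complement of $\overline{D_2}$. Hence $H$ embeds compactly into $L^2(dv_{g_0})$ and into $L^2(dv_g)$, and each $w\in H$ has traces $w^\pm\in L^2(-2,2)$ from $D_2^\pm$ on the $x$-axis. For $0\leq\eps\leq1$ consider the closed subspace
$$
H_\eps=\{w\in H:\ w^+(x)=w^-(x)\text{ for a.e.\ }|x|>\eps\}.
$$
Then $\bigcap_{\eps>0}H_\eps=H_0=W^{1,2}(\Sigma)$. On $H$ we have the bounded symmetric form
$$
Q(u,v)=\int_{\Sigma\setminus S_1}\nabla u\cdot\nabla v-\lambda\int_\Sigma uv\,dv_g,\qquad Q(u)=Q(u,u).
$$
Positive constants $c,C$ may change from line to line. They never depend on $\eps$, on $t$, or on the functions being estimated. Since $E$ is finite dimensional,
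\begin{equation}\label{eq_C2}
\|\phi\|_H+\|\phi\|_{C^2(\overline{D_2})}\leq C\|\phi\|\qquad\text{for all }\phi\in E .
\end{equation}

We need two standard facts. The first says that the spectral gap above $\lambda$ survives a short cut.

\begin{lemma}\label{lem_gap}
There are $c,\eps_0>0$ such that $Q(w)\geq c\|w\|_H^2$ whenever $\eps\leq\eps_0$ and $w\in H_\eps$ is orthogonal in $L^2(dv_g)$ to the constants and to $E$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_j\to0$ and $w_j\in H_{\eps_j}$, orthogonal to the constants and to $E$, with $\|w_j\|_H=1$ and $Q(w_j)\leq1/j$. A subsequence converges to some $w$, weakly in $H$ and strongly in $L^2(dv_g)$ and $L^2(dv_{g_0})$. The limit belongs to every $H_\eps$, hence to $W^{1,2}(\Sigma)$, and it is orthogonal to the constants and to $E$. If $\lambda'$ is the smallest eigenvalue of $(\Sigma,g)$ above $\lambda$, then
$$
(\lambda'-\lambda)\|w\|^2\leq Q(w)\leq\liminf_{j\to\infty}Q(w_j)\leq0 .
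$$
Thus $w=0$, and $\int|\nabla w_j|^2=Q(w_j)+\lambda\|w_j\|^2\to0$. This contradicts $\|w_j\|_H=1$.
\end{proof}

The second is a rescaled trace inequality.

\begin{lemma}\label{lem_trace}
For $w\in H_\eps$ and any measure preserving map $\theta$ of $(-\eps,\eps)$,
$$
\int_{-\eps}^{\eps}|w^+(x)-w^-(\theta(x))|\,dx\leq C\eps\|w\|_H .
$$
\end{lemma}

\begin{proof}
Let $m^\pm$ be the Euclidean mean of $w$ over the half disk $D_{2\eps}^\pm$. The trace and Poincar\'e inequalities on $D_2^\pm$ give, after scaling,
$$
\int_{-2\eps}^{2\eps}|w^\pm-m^\pm|\,dx\leq C\eps\|\nabla w\|_{L^2(D^\pm_{2\eps})}\leq C\eps\|w\|_H .
$$
Since $w^+=w^-$ for $\eps<|x|<2\eps$, this implies $|m^+-m^-|\leq C\|w\|_H$. Now integrate
$$
|w^+-w^-\circ\theta|\leq|w^+-m^+|+|m^+-m^-|+|w^--m^-|\circ\theta
$$
over $(-\eps,\eps)$.
\end{proof}

We now bring in the gluing condition. Let
$$
V_\eps=\Big\{u\in H_\eps:\ u^+=u^-\circ\sigma\text{ a.e.\ on }(-\eps,\eps),\ \ \int u\,dv_g=0\Big\}.
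$$

\begin{prop}\label{prop_slit}
There are $c_1,C>0$ with the following property. Let $\eps\leq\eps_0$ and $u\in V_\eps$. Write $u=\phi+w$, where $\phi$ is the $L^2(dv_g)$-orthogonal projection of $u$ onto $E$. Then
$$
Q(u)\geq c_1\left(\|w\|_H^2+\eps^2\phi_x(p)^2\right)-C\eps^4\|\phi\|^2 .
$$
\end{prop}

\begin{proof}
\textsc{Step 1:} \textit{The cross term is small.}
Take $\eta\in C_c^\infty(D_2)$ equal to $1$ near $S_1$. Then $(1-\eta)w\in W^{1,2}(\Sigma)$, so $Q(\phi,(1-\eta)w)=0$. Green's formula for $\phi$ and $\eta w$ on $D_2^+$ and $D_2^-$, together with \eqref{eq_eigen}, gives
$$
Q(\phi,w)=\int_{-\eps}^{\eps}\phi_y(x,0)\,(w^--w^+)\,dx .
$$
As $\phi$ is continuous across the slit and $\sigma$ preserves measure,
$$
\int_{-\eps}^{\eps}(w^--w^+)\,dx=\int_{-\eps}^{\eps}(u^--u^+)\,dx=\int_{-\eps}^{\eps}(u^-\circ\sigma-u^+)\,dx=0 .
$$
We may therefore replace $\phi_y(x,0)$ by $\phi_y(x,0)-\phi_y(p)$, which is bounded by $C\eps\|\phi\|$ in view of \eqref{eq_C2}. Lemma~\ref{lem_trace} with $\theta=\mathrm{id}$ yields
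$$
|Q(\phi,w)|\leq C\eps^2\|\phi\|\,\|w\|_H .
$$
We have $Q(\phi)=0$, and Lemma~\ref{lem_gap} applies to $w$. Hence, by Young's inequality,
\begin{equation}\label{eq_step1}
Q(u)=Q(w)+2Q(\phi,w)\geq c\|w\|_H^2-C\eps^4\|\phi\|^2 .
\end{equation}

\smallskip

\textsc{Step 2:} \textit{The remainder controls $\phi_x(p)$.}
By the gluing condition for $u=\phi+w$ and Taylor's formula, for almost every $x\in(-\eps,\eps)$,
$$
w^+(x)-w^-(\sigma(x))=\phi(\sigma(x),0)-\phi(x,0)=\phi_x(p)\,(\sigma(x)-x)+O(\eps^2\|\phi\|).
$$
We integrate the absolute values, and use \eqref{eq_sigma} and Lemma~\ref{lem_trace} with $\theta=\sigma$. This gives $2\eps^2|\phi_x(p)|\leq C\eps\|w\|_H+C\eps^3\|\phi\|$, and so
\begin{equation}\label{eq_step2}
\eps^2\phi_x(p)^2\leq C\|w\|_H^2+C\eps^4\|\phi\|^2 .
\end{equation}
The proposition follows from \eqref{eq_step1} and \eqref{eq_step2}.
\end{proof}

\section{Lower bound for the first eigenvalue}\label{sec_lower}

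\subsection{The effect of the deformation}

For $u\in H$ let
$$
Q_t(u)=\int_{\Sigma\setminus S_1}|\nabla u|_{g_t}^2\,dv_{g_t}-\lambda\left(1-\frac t2\right)\int_\Sigma u^2\,dv_{g_t}.
$$
In $D_2$ the first integrand is $(e^{-t\chi}u_x^2+e^{t\chi}u_y^2)\,dxdy$. Therefore, for fixed $\chi$,
\begin{equation}\label{eq_expansion}
Q_t(u)=Q(u)+tB(u)+O(t^2\|u\|_H^2),
\end{equation}
where $B$ is the bounded quadratic form on $H$ given by
$$
B(u)=\frac\lambda2\|u\|^2+\int_{D_2}\left(\chi\,(u_y^2-u_x^2)-\lambda\rho u^2\right)dxdy .
$$
Neither $B$ nor the error term involves $\eps$.

\begin{lemma}\label{lem_deform}
There are $C_0>0$ and a function $\chi$ as in Section~\ref{sec_deform} such that
$$
B(\phi)\geq\frac\lambda4\|\phi\|^2-C_0\,\phi_x(p)^2\qquad\text{for all }\phi\in E .
$$
\end{lemma}

\begin{proof}
By \eqref{eq_eigen},
$$
\tfrac12(\partial_x^2+\partial_y^2)(\phi^2)=\phi_x^2+\phi_y^2-\lambda f\phi^2 .
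$$
Multiplying by $\chi$ and integrating by parts, we find
$$
\lambda\int\rho\,\phi^2\,dxdy=\int\chi\,(\phi_x^2+\phi_y^2)\,dxdy ,
$$
which is the reason for our choice of $\rho$. Thus
$$
B(\phi)=\frac\lambda2\|\phi\|^2-2\int\chi\,\phi_x^2\,dxdy .
$$
Let $m=\min_{\overline{D_1}}f>0$, so that $\int\chi\,dxdy\leq1/m$. If $\chi$ is supported in $D_r\setminus\{p\}$, then \eqref{eq_C2} gives
$$
2\int\chi\,\phi_x^2\,dxdy\leq\frac4m\left(\phi_x(p)^2+Cr^2\|\phi\|^2\right),
$$
with $C$ independent of $r$ and $\chi$. Take $C_0=4/m$, and take $r<1$ with $C_0Cr^2\leq\lambda/4$.
\end{proof}

\subsection{Proof of the main technical theorem}

\begin{proof}[Proof of Theorem~\ref{thm_technical}]
Fix $\chi$ and $C_0$ as in Lemma~\ref{lem_deform}. Put $\tau=c_1/C_0$ and $t=\tau\eps^2$. Let $u\in V_\eps$ and write $u=\phi+w$ as in Proposition~\ref{prop_slit}. Since $B$ is bounded on $H$, Lemma~\ref{lem_deform}, \eqref{eq_C2} and Young's inequality give
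$$
B(u)\geq B(\phi)-C\|\phi\|\,\|w\|_H-C\|w\|_H^2\geq\frac\lambda8\|\phi\|^2-C_0\,\phi_x(p)^2-C\|w\|_H^2 .
$$
Insert this and Proposition~\ref{prop_slit} into \eqref{eq_expansion}. The terms containing $\phi_x(p)^2$ cancel by the choice of $\tau$, and we are left with
$$
Q_t(u)\geq\left(c_1-C\eps^2\right)\|w\|_H^2+\left(\frac{\lambda\tau}8\,\eps^2-C\eps^4\right)\|\phi\|^2 .
$$
Hence $Q_t\geq0$ on $V_\eps$ once $\eps$ is small.

Now let $u$ be a smooth function on $\Sigma_\eps$ with $\int u\,dv_g=0$. As a function on $\Sigma\setminus S_\eps$ it is bounded, and its Dirichlet integral is finite by conformal invariance. Its boundary values on the two sides of the slit satisfy $u^+=u^-\circ\sigma$. So $u\in V_\eps$ and $Q_t(u)\geq0$. The theorem follows from \eqref{eq_minmax}, applied on $\Sigma_{\eps,t}$ with $d\mu=dv_g$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

It remains to pass to a smooth metric. The following lemma is well known (compare \cite{kokarev}); we include its proof.

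\begin{lemma}\label{lem_smooth}
Let $h=Fh_0$ be a rough metric on a closed surface $M$. Then there are smooth metrics $h_j$ with $\area(M,h_j)\to\area(M,h)$ and $\liminf_j\lambda_1(M,h_j)\geq\lambda_1(M,h)$.
\end{lemma}

\begin{proof}
Choose smooth positive functions $F_j\to F$ in $L^q(dv_{h_0})$, where $1<q<\infty$, and let $h_j=F_jh_0$. The areas converge. Let $q'$ be the exponent conjugate to $q$, let $u$ be smooth with $\int u\,dv_h=0$, and let $\bar u$ be its mean with respect to $h_0$. The Sobolev--Poincar\'e inequality for $h_0$ gives $\|u-\bar u\|_{L^{2q'}}\leq C\|\nabla u\|_{L^2}$. By H\"older's inequality, also
$$
|\bar u|\area(M,h)=\left|\int(u-\bar u)F\,dv_{h_0}\right|\leq C\|\nabla u\|_{L^2}.
$$
Thus $\|u\|_{L^{2q'}}\leq C\|\nabla u\|_{L^2}$, and
$$
\int u^2\,dv_{h_j}\leq\int u^2\,dv_h+\|F_j-F\|_{L^q}\|u\|^2_{L^{2q'}}
\leq\left(\frac1{\lambda_1(M,h)}+C\|F_j-F\|_{L^q}\right)\int|\nabla u|^2 .
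$$
Now apply \eqref{eq_minmax} to $h_j$ with $d\mu=dv_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Theorem~\ref{thm_technical} and \eqref{eq_area}, for small $\eps$ and $t=\tau\eps^2<1$,
$$
\lambda_1(\Sigma_{\eps,t})\area(\Sigma_{\eps,t})\geq\lambda\left(1-\frac t2\right)(1+t)>\lambda=\lambda_1(\Sigma,g)\area(\Sigma,g).
$$
By Lemma~\ref{lem_smooth}, the strict inequality also holds for some smooth metric on $\Sigma_\eps$. This proves the theorem for $\Sigma\#T^2$ and $\Sigma\#\RP^2$. The only other surface that can arise from attaching a cylinder is the connected sum of $\Sigma$ with a Klein bottle. This is $\Sigma\#\RP^2\#\RP^2$, for which we apply the cross cap case twice.
\end{proof}

\begin{rem}\label{rem_higher}
Theorem~\ref{thm_main} holds with $\lambda_k$ in place of $\lambda_1$, for any fixed $k\geq1$. Take $\lambda=\lambda_k(\Sigma,g)$ and let $E$ be its eigenspace. In Lemma~\ref{lem_gap} and in the definition of $V_\eps$, replace the constants by the span of all eigenfunctions with eigenvalue less than $\lambda$, which has dimension at most $k$. The estimates are unchanged and give $Q_t\geq0$ on a subspace of $C^\infty(\Sigma_\eps)$ of codimension at most $k$. The max-min principle then replaces \eqref{eq_minmax}. In Lemma~\ref{lem_smooth} one takes $u$ orthogonal to the eigenfunctions of $h$ with indices $0,\dots,k-1$.
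\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm_max}]
We use the criterion of Petrides \cite[Theorem 2]{petrides1} and, in the non-orientable case, of Matthiesen and Siffert \cite{ms21}; see \cite[Theorem 1.1]{kps} for the combined statement. It says that if $\Lambda_1(\Sigma)>\Lambda_1(\Sigma_0)$ for every closed surface $\Sigma_0$ with $\Sigma\cong\Sigma_0\#T^2$ or $\Sigma\cong\Sigma_0\#\RP^2$, then $\Lambda_1(\Sigma)$ is attained by a metric that is smooth apart from finitely many conical singularities.

We argue by downward induction on the Euler characteristic. The sphere is covered by \cite{hersch}. For any other $\Sigma$, each $\Sigma_0$ as above has larger Euler characteristic, and so carries a maximizing metric with finitely many conical singularities. Theorem~\ref{thm_main}, applied to that metric, gives $\Lambda_1(\Sigma)>\Lambda_1(\Sigma_0)$. Hence the criterion applies to $\Sigma$.
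\end{proof}

\end{document}
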